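# The linear Turán number of the $k$-fan in the remaining residue classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n=km+r$ with $1\le r\le k-2$ and $m$ large. We prove that the linear Turán number of the $k$-fan is $m^2+\Theta(r^2)$, with absolute implied constants. For $k\ge4$, the previous upper and lower bounds differed by a term linear in $n$. We also find the exact value in the following cases: it is $m^2+1$ for $r=1$ and every $k$, it is $m^2+3$ for $k=4$ and $r=2$, and it is $m^2+(r-1)^2$ for every $r\ge4$ and $k\ge k_0(r)$.

## 1. Introduction

A $k$-graph is *linear* if any two edges share at most one vertex. The *$k$-fan* $F^k$ is the linear $k$-graph consisting of $k$ edges through a vertex $v$ and one further edge that meets each of them in a vertex other than $v$. Let $\mathrm{ex}_{\rm lin}(n,F^k)$ be the maximum number of edges in an $F^k$-free linear $k$-graph on $n$ vertices. Write $n=km+r$ with $0\le r<k$.

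**Known results.** Füredi and Gyárfás [3] extended Mantel's theorem by proving $\mathrm{ex}_{\rm lin}(n,F^k)\le n^2/k^2$. For large $m$ they obtained the exact values $m^2$ for $r=0$ and $m^2+m$ for $r=k-1$. For the other residues their argument gives
$$m^2\le \mathrm{ex}_{\rm lin}(km+r,F^k)\le m^2+\frac{rm}{k}.$$
Ergemlidze, Győri and Methuku [2] completed the case $k=3$ by proving $\mathrm{ex}_{\rm lin}(3m+1,F^3)=m^2+1$. For $k\ge4$ and $1\le r\le k-2$, I know of no exact value and no improvement of the displayed bounds.

**Theorem 1.** Let $k\ge3$, $1\le r\le k-2$ and $m\ge m_0(k)$. Put
$$c=\mathrm{ex}_{\rm lin}(km+r,F^k)-m^2.$$

* **(a)** With an absolute constant $C$,
$$\max\{r,(r-1)^2\}\le c\le \min\{3,\;1+C\sqrt{r/k}\}\,r^2.$$
* **(b)** If $r=1$, then $c=1$.
* **(c)** If $k=4$ and $r=2$, then $c=3$.
* **(d)** If $k\ge k_0(r)$, then $c=(r-1)^2$ for $r\ge4$, $c=2$ for $r=2$, and $c\in\{4,5\}$ for $r=3$.

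Together with [3], part (a) determines $\mathrm{ex}_{\rm lin}(n,F^k)$ up to an additive constant for every $k$. Part (b) extends the value found in [2] to all uniformities. Parts (b) and (c) settle the 4-fan for all large $n$:
$$\mathrm{ex}_{\rm lin}(4m+r,F^4)=m^2,\quad m^2+1,\quad m^2+3,\quad m^2+m\qquad(r=0,1,2,3).$$
Part (c) also shows that (d) needs some hypothesis on $k$. We do not compute $m_0$ or $k_0$, and the exact constant remains open in the cases not listed.

**Conventions.** Two vertices are *adjacent* if they are distinct and lie in a common edge. A set is *independent* if it contains no adjacent pair. A *cover* of a family of edges is a set meeting all of them. Let $B(v)$ be the set of vertices not adjacent to $v$, including $v$. As in [3], we use that a linear $k$-graph is $F^k$-free if and only if
$$B(v)\text{ meets every edge, for every vertex }v.\tag{1}$$
The notion of deficiency used below comes from [2].

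We use one external result. It is a special case of a theorem of Barber, Kühn, Lo, Osthus and Taylor [1, Theorem 1.2], which builds on fractional decomposition results of Bowditch and Dukes and of Montgomery. A $k$-partite graph is *divisible* if each vertex has equally many neighbours in all parts other than its own.

**Decomposition Theorem.** For every $k\ge3$ there is $\eta>0$ such that the following holds for large $m$. Let $G$ be a divisible $k$-partite graph with parts of size $m$, in which every vertex has at least $(1-\eta)m$ neighbours in each other part. Then the edges of $G$ can be partitioned into copies of $K_k$.

## 2. Lower bounds

A *seed* consists of the following data.

* Disjoint finite sets $S,U_1,\dots,U_k$. Put $U=\bigcup U_i$.
* A linear $k$-graph $H_0$ in which each edge has one vertex in $S$ and one vertex in each of $k-1$ of the sets $U_i$. An edge has *type $j$* if it misses $U_j$.
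* A $k$-partite graph $\Phi$ with parts $U_i$, no edge of which lies inside an edge of $H_0$.

We require two conditions.

**(A)** If $v\in U_j$ is adjacent to $u\in S$, then every type $j$ edge through $u$ contains a $\Phi$-neighbour of $v$.

**(B)** For $v\in U_j$, the following number is the same for all $i\ne j$:
$$\rho(v)=\#\{\Phi\text{-neighbours of }v\text{ in }U_i\}-\#\{\text{type }i\text{ edges through }v\}.$$

**Lemma 2.** Suppose that a seed has $|S|=r$, and that for some $j$ it has $b$ edges of type $j$ and $\rho=0$ on $U_j$. Then $\mathrm{ex}_{\rm lin}(km+r,F^k)\ge m^2+b$ for all large $m$.

*Proof.* Enlarge each $U_i$ to a set $V_i$ of size $m$. From the complete $k$-partite graph on these sets, delete $\Phi$ and all pairs covered by $H_0$. By (B), each $v\in U$ loses $d_{H_0}(v)+\rho(v)$ neighbours in each other part, so the remaining graph is divisible.

Extend each remaining pair inside $U$ to a $K_k$, using $k-2$ new vertices outside $U$ each time, and remove the edges of these boundedly many cliques. Decompose the rest by the Decomposition Theorem. Let $H$ consist of $H_0$ and all these cliques. Then $H$ is linear. Every vertex of $V_j$ has degree $m$, so $|H|=m^2+b$.

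We check (1). If $u\in S$, then $B(u)$ contains all vertices outside $U$, and every edge has such a vertex. If $v\in V_i$, then $V_i\subseteq B(v)$. An edge missing $V_i$ is a type $i$ edge of $H_0$. By (A), either its vertex in $S$ lies in $B(v)$, or it contains a $\Phi$-neighbour of $v$, which lies in $B(v)$. ∎

### A seed with $b=r$

For $r=1$, take $S=\{u\}$ and $U_i=\{z_{ij}:j\ne i\}$. The unique type $j$ edge is $\{u\}\cup\{z_{ij}:i\ne j\}$, and $\Phi$ consists of the pairs $z_{ij}z_{ji}$. Conditions (A) and (B) hold with $\rho=0$. For general $r$, take $r$ disjoint copies.

### A seed with $b=(r-1)^2$

Let $\ell=r-1\ge1$, $I=\{2,\dots,k\}$ and $S=\{u_0,\dots,u_\ell\}$. Fix $N$ large in terms of $k$, and put $W_i=\{i\}\times\mathbb Z_N\subseteq U_i$ for $i\in I$. For each $t\in[\ell]$, the *blocks*
$$\{(i,y+it):i\in I\},\qquad y\in\mathbb Z_N,$$
partition $\bigcup W_i$. Any two blocks share at most one vertex.

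For $t,h\in[\ell]$ and $j\in I$, choose a block $\beta^{th}_j$ of the $t$-th partition, in such a way that no block meets two chosen blocks. This can be done greedily since $N$ is large. Let $z^{th}_{ij}$ be the vertex of $\beta^{th}_j$ in $W_i$, and call it *off-diagonal* if $i\ne j$. Let $U_1$ be the disjoint union of sets $X_j=\{x_{j1},\dots,x_{j\ell}\}$, $j\in I$. Take the following edges:

* $\{u_t\}\cup\beta$ for each unchosen block $\beta$ of the $t$-th partition (type 1);
* $\{u_t\}\cup\{z^{th}_{jj}:j\in I\}$ for all $t,h$ (type 1);
* $\{u_t,x_{jh}\}\cup(\beta^{th}_j\setminus W_j)$ for all $t,h,j$ (type $j$).

The choice of blocks makes this family linear.

Put into $\Phi$ all pairs between $X_j$ and $W_j$, and all pairs $z^{th}_{ij}z^{th}_{ji}$ with $i\ne j$. Also, for each $x\in X_j$ and each $i\in I\setminus\{j\}$, add $N-\ell$ new *pendant* vertices to $U_i$ and join them to $x$ in $\Phi$.

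Each $U_i$ with $i\in I$ now has $(k-2)\ell^2$ off-diagonal vertices and $(k-2)\ell(N-\ell)$ pendant vertices. Partition all these vertices into sets having one vertex in each $U_i$, $i\in I$, and at most one off-diagonal vertex. Add $u_0$ to each set to form a type 1 edge. Linearity is preserved, and no pair of $\Phi$ lies in an edge.

We check (B).

* A vertex of $W_i$ has $\ell$ type 1 edges and $\ell$ $\Phi$-neighbours in $U_1$. An off-diagonal vertex $z^{th}_{ij}$ has, in addition, one type $j$ edge and one $\Phi$-neighbour in $U_j$.
* A pendant vertex has one type 1 edge and one $\Phi$-neighbour in $U_1$.
* A vertex of $X_j$ has $\ell$ type $j$ edges. It has $N$ $\Phi$-neighbours in $U_j$, and $N-\ell$ in each $U_i$ with $i\in I\setminus\{j\}$.

Thus $\rho=N-\ell$ on $U_1$ and $\rho=0$ elsewhere.

Condition (A) is vacuous for $u_0$. For $t\ge1$ and $j\in I$, the neighbours of $u_t$ in $U_j$ lie in $W_j$, and every type $j$ edge meets $X_j$. Each type 1 edge through $u_t$ meets every $W_j$, which handles the neighbours of $u_t$ in $U_1$. So (A) holds. There are $\ell^2$ edges of type 2, and Lemma 2 gives $c\ge(r-1)^2$.

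### A seed with $k=4$, $r=2$, $b=3$

Index the parts by $\mathbb Z_4$, and read the indices in $S=\{u_0,u_1\}$ modulo 2. Let $U_j=\{a_j^+,a_j^-,b_j^+,b_j^-,c_j\}$. With $\epsilon=\pm1$, the three edges of type $j$ are
$$e_j^\epsilon=\{u_j,\,a^\epsilon_{j+\epsilon},\,b^\epsilon_{j-\epsilon},\,b^\epsilon_{j+2}\},\qquad f_j=\{u_{j+1},\,a^+_{j+1},\,a^-_{j-1},\,c_{j+2}\}.$$
The only pairs of edges meeting inside $U$ are $\{e_j^\epsilon,f_j\}$ and $\{e_j^\epsilon,e_{j+1}^\epsilon\}$. Each such pair meets once in $U$ and uses different vertices of $S$. So the family is linear.

Let $\Phi$ consist of all pairs
$$a_j^\epsilon a_{j-\epsilon}^{-\epsilon},\qquad a_j^\epsilon b_{j-\epsilon}^\epsilon,\qquad b_j^\epsilon b_{j+2}^{-\epsilon},\qquad c_jc_{j+2}.$$
None of these lies in an edge. The remaining data are as follows.

| Vertex | Types of its edges | Its $\Phi$-neighbours | Type $j$ edges they cover |
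|---|---|---|---|
| $a_j^\epsilon$ | $j-\epsilon,\ j-\epsilon$ | $a_{j-\epsilon}^{-\epsilon},\ b_{j-\epsilon}^{\epsilon}$ | all three |
| $b_j^\epsilon$ | $j+\epsilon,\ j+2$ | $a_{j+\epsilon}^{\epsilon},\ b_{j+2}^{-\epsilon}$ | all three |
| $c_j$ | $j+2$ | $c_{j+2}$ | $f_j$ |

Since $c_j$ is not adjacent to $u_j$, the table verifies (A). It also verifies (B), with $\rho=0$.

This proves all the lower bounds in Theorem 1.

## 3. Structure

Fix $k$ and $1\le r\le k-2$. Consider a sequence of $F^k$-free linear $k$-graphs $H$, on vertex sets $V$ of size $km+r$, with $m\to\infty$ and
$$|H|=m^2+\gamma,\qquad\gamma\ge1.$$
To prove an upper bound for all large $m$, it suffices to prove it along a subsequence of every such sequence. In Sections 3 and 4, asymptotic notation refers to $m\to\infty$.

If $\Delta$ is the maximum degree, (1) gives $|H|\le\Delta(km+r-(k-1)\Delta)$, as in [3]. For $\Delta\ge m+1$ the right side is at most $m^2-1$. So $\Delta\le m$.

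Define the *deficiency* $\operatorname{def}(v)=m-d(v)\ge0$ and the *weight* $\delta(v)=\operatorname{def}(v)/m$, and extend both additively to sets. Then
$$\operatorname{def}(V)=rm-k\gamma\le rm,\qquad |B(v)|=m+r+(k-1)\operatorname{def}(v).\tag{2}$$
Given $k$ disjoint parts, an edge is *transversal* if it has one vertex in each.

**Lemma 3.** Along a subsequence, there is a partition $V=V_1\cup\dots\cup V_k\cup S$ with the following properties. All but $o(m)$ edges are transversal, and $|V_i|\ge m$ for all $i$. The vertices of $S$ have degree $o(m)$, and all other vertices have degree $\Omega(m)$. If $x,y\in V_i$ are adjacent, then
$$\delta(y)+(k-1)\delta(x)\ge1-o(1).\tag{3}$$

*Proof.* We have $\sum_e\operatorname{def}(e)=\sum_vd(v)\operatorname{def}(v)\le rm^2$. So some edge $\{v_1,\dots,v_k\}$ has deficiency at most $r$. By (1) and (2), the sets $B(v_i)$ have union $V$ and size $m+O(1)$. Choose a partition of $V$ into sets $P_i\subseteq B(v_i)$. Then $|P_i|=m+O(1)$.

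Every edge meets $B(v_i)$, and the degrees in $B(v_i)$ sum to at most $m^2+O(m)$. Hence only $O(m)$ edges meet some $B(v_i)$ twice. All other edges are transversal to the $P_i$. It follows that only $O(m)$ pairs from different parts are non-adjacent.

Let $d^*(x)$ count the transversal edges through $x$. If $x,y$ are adjacent and in the same part, then by (1) each transversal edge through $y$ contains a different non-neighbour of $x$ in another part. Thus
$$d^*(y)\le(k-1)(m-d^*(x))+O(1).\tag{4}$$
Let $R=\{x:d^*(x)<(1-\frac1{2k})m\}$. Since $\sum_x(m-d^*(x))=O(m)$, we have $|R|=O(1)$. By (4), each set $P_i'=P_i\setminus R$ is independent.

Pass to a subsequence on which $|R|$ is constant and $d(u)/m$ converges for each labelled $u\in R$. Let $S$ consist of the $u\in R$ with limit zero.

If $u\in R\setminus S$, then for some $j$ there are $\Omega(m)$ edges that meet $R$ only in $u$ and miss $P_j'$. Every neighbour of $u$ in $P'_j$ has a non-neighbour in each of these edges, and so has $\Omega(m)$ non-neighbours outside $P_j$. Therefore $u$ has only $O(1)$ neighbours in $P_j'$. Assign $u$ to this $j$, and let $V_j$ be $P_j'$ together with the vertices assigned to $j$.

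Only $O(1)$ edges meet $R$ twice, so all but $O(1)$ of the edges avoiding $S$ are transversal to the $V_i$. Only $o(m)$ edges meet $S$. In particular $m|V_i|\ge m^2-o(m)$, so $|V_i|\ge m$. Finally, (4) also holds for the parts $V_i$, where $d^*(x)=d(x)-o(m)$. This gives (3). ∎

Put
$$s=|S|,\qquad a=r-s=\sum_i(|V_i|-m),\qquad Z=\{j:|V_j|=m\}.$$
Then $|Z|\ge k-a\ge2$. So there are $m^2-o(m)$ transversal edges, and $\delta(V_i)=|V_i|-m+o(1)$ for all $i$. By (3), $V_j$ is independent for $j\in Z$.

For $j\in Z$, let $M_j$ be the family of edges missing $V_j$. Let $d_j(x)$ be the degree of $x$ in $M_j$, and let $D_j=\operatorname{def}(V_j)$. Counting the edges that meet $V_j$ gives
$$|M_j|=\gamma+D_j.\tag{5}$$
For $v\in V_j$ put $T_v=B(v)\setminus V_j$. By (1) and (2),
$$T_v\text{ is a cover of }M_j\text{ of size }r+(k-1)\operatorname{def}(v).\tag{6}$$
A vertex $x\notin V_j$ has $d(x)-d_j(x)$ neighbours in $V_j$, so
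$$\#\{v\in V_j:x\in T_v\}=\operatorname{def}(x)+d_j(x).\tag{7}$$
The number of parts $V_i$ missed by an edge $e$ is
$$t_e=|e\cap S|+\sum_i\max\{|e\cap V_i|-1,0\}.\tag{8}$$

**Lemma 4.** Let $j\in Z$.

* **(i)** For $x\notin V_j$, we have $(k-1)D_j\ge(d(x)-d_j(x))(d_j(x)-r)$. If $d_j(x)>r$, then also $D_j\ge d(x)-d_j(x)$.
* **(ii)** $M_j$ has a cover of size $r$, and $d_j(x)\le r$ for $x\notin S$. At most $a^2$ edges of $M_j$ avoid $S$.
* **(iii)** Every $e\in M_j$ has $\delta(e)\ge1-o(1)$.
* **(iv)** For $u\in S$, the sum of $t_e$ over the edges $e\ni u$ with $t_e\ge2$ is at most $ka+2(s-1)$.

*Proof.* (i) If $v\in V_j$ is adjacent to $x$, then $T_v$ meets the edges of $M_j$ through $x$ in distinct vertices. So $d_j(x)\le r+(k-1)\operatorname{def}(v)$. Both claims follow by summing over these $v$, as deficiencies are integers.

(ii) Call $v\in V_j$ *plain* if $\operatorname{def}(v)=0$ and $S\subseteq T_v$. All but $o(m)$ vertices of $V_j$ are plain. For plain $v$ we have $|T_v|=r$ and $|T_v\setminus S|=a$. Every $x\notin S\cup V_j$ has $\Omega(m)$ neighbours in $V_j$, hence a plain one. So $x$ lies in at most $r$ edges of $M_j$, of which at most $a$ avoid $S$. The edges of $M_j$ avoiding $S$ have a cover of size $a$, so there are at most $a^2$ of them.

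(iii) Sum (7) over $x\in e$, and use (6) and $|M_j|=o(m)$.

(iv) Let $\kappa(e)$ be the total size of the sets $e\cap V_i$ that have at least two elements. Summing (3) cyclically over each such set shows that $\delta(e\setminus S)\ge\kappa(e)(1/k-o(1))$. Since $\delta(V\setminus S)=a+o(1)$, linearity and integrality give $\sum_{e\ni u}\kappa(e)\le ka$. If $e\ni u$ and $t_e\ge2$, then (8) gives $t_e\le\kappa(e)+2(|e\cap S|-1)$. Summing proves (iv). ∎

## 4. The upper bounds in (a), (b) and (c)

**Lemma 5.** For $\lambda\in\{1,2\}$, there is $Z'\subseteq Z$ with $|Z'|\ge k-r$ on which the average of $|M_j|-D_j/\lambda$ is at most $(2\lambda+1)r^2$. Moreover, $\gamma\le(1+C\sqrt{r/k})r^2$ for an absolute constant $C$.

By (5), the case $\lambda=1$ gives $\gamma\le3r^2$. So the lemma proves (a).

*Proof.* If $s=0$, Lemma 4(ii) suffices. Assume $s\ge1$, and let $\theta\ge1$ be an integer with $\theta r<k$. Put $L=\lambda s(k-1)$, and for $u\in S$ let
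$$J_u=\{j\in Z:d(u)-d_j(u)<L\}.$$
Let $S'=\{u\in S:|J_u|>\theta\}$, $s'=|S'|$ and $Z'=Z\setminus\bigcup_{u\in S\setminus S'}J_u$. Then $|Z'|\ge k-a-\theta(s-s')$.

If $u\in S\setminus S'$ and $j\in Z'$, Lemma 4(i) gives $d_j(u)\le r+D_j/(\lambda s)$.

If $u\in S'$, fix $\theta+1$ indices in $J_u$. Each edge through $u$ with $t_e=1$ meets at least $\theta$ of the corresponding parts, so there are at most $(1+1/\theta)L$ such edges. By Lemma 4(iv),
$$\sum_{j\in Z}d_j(u)\le K:=(1+1/\theta)L+ka+2s.$$
Together with Lemma 4(ii), these estimates give
$$\frac1{|Z'|}\sum_{j\in Z'}\Bigl(|M_j|-\frac{D_j}\lambda\Bigr)\le a^2+(s-s')r+\frac{s'K}{|Z'|}.\tag{9}$$

Take $\theta=1$. Then $K\le2\lambda rk$ and $|Z'|\ge k-r+s'\ge s'k/r$. So (9) is at most $a^2+sr+2\lambda r^2\le(2\lambda+1)r^2$.

For the last claim we may now assume $k\ge4r$. Take $\lambda=1$ and $\theta=\lfloor\sqrt{k/r}\rfloor$. Then
$$\frac K{|Z'|}\le r\,\frac{1+1/\theta+2/k}{1-\theta r/k}\le r\bigl(1+C\sqrt{r/k}\bigr),$$
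and (5) and (9) finish the proof. ∎

**Proof of (b).** Let $r=1$. If $s=0$, then $\gamma\le a^2=1$. Otherwise $S=\{u\}$ and $Z=[k]$. The non-transversal edges are exactly those through $u$, and each misses one part. By (5), $d_j(u)=\gamma+D_j$ and $d(u)-d_j(u)\ge(k-1)\gamma$. Lemma 4(i) gives $D_j\ge\gamma(\gamma+D_j-1)$, which forces $\gamma=1$. ∎

**Proof of (c).** Let $k=4$ and $r=2$, and suppose $\gamma\ge4$.

Suppose first that some $M_j$ has maximum degree at most 2. It has a cover of size 2, so $|M_j|=4$ and $D_j=0$. By (6) and (7), every vertex of an edge of $M_j$ lies in a cover of size 2, and so has degree exactly 2. Each edge of $M_j$ then meets four others, which is impossible.

Hence every $M_j$ has a vertex of degree at least 3. By Lemma 4(ii) this vertex lies in $S$, so $s\ge1$.

If $S=\{u\}$, then $|Z|=3$. For $j\in Z$, (5) and Lemma 4(i),(ii) give
$$d_j(u)\ge3+D_j\ge3+d(u)-d_j(u).$$
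So $2\sum_{j\in Z}d_j(u)\ge9+3d(u)$. But Lemma 4(iv) gives $\sum_{j\in Z}d_j(u)\le d(u)+4$, a contradiction.

If $S=\{u,u'\}$, then $Z=[4]$ and $t_e=|e\cap S|$. So $\sum_id_i(u)\le d(u)+1$, and likewise for $u'$. Assign each $j$ to a vertex of $S$ with maximum $d_j$. If $j$ is assigned to $u$, then
$$d_j(u)+d_j(u')\ge4+D_j\ge4+d(u)-d_j(u)\ge3+\sum_{i\ne j}d_i(u).\tag{10}$$
Three indices cannot be assigned to $u$, since (10) would fail for the one with the smallest $d_j(u)$. The same holds for $u'$. So we may assume that $1,2$ are assigned to $u$ and $3,4$ to $u'$. Adding (10) for $j=1,2$ gives
$$d_1(u')+d_2(u')\ge6+2\bigl(d_3(u)+d_4(u)\bigr).$$
Symmetrically, $d_3(u)+d_4(u)\ge6+2(d_1(u')+d_2(u'))$. These two inequalities are incompatible. ∎

## 5. The upper bound in (d)

Fix $r\ge2$. Put $g=2$ if $r=2$, $g=5$ if $r=3$, and $g=(r-1)^2$ if $r\ge4$.

Suppose that for infinitely many $k$ there are examples with $\gamma>g$ and arbitrarily large $m$. For each such $k$, choose one example with $m$ so large that Lemmas 3–5 hold, and that the errors in (3), in Lemma 4(iii), and in the weights of the parts and of the vertices of $S$ are at most $k^{-2}$.

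**From now on, asymptotic notation refers to $k\to\infty$ along this sequence.** "Almost all" indices means all but $o(k)$. We pass to subsequences freely.

### Step 1. Hubs and ordinary edges

Let $M=\bigcup_{j\in Z}M_j$. If $x$ lies in $\ell\ge1$ edges of $M$, then Lemma 4(iii), linearity and $\delta(V)\le r$ give
$$\delta(x)\ge1-k^{-2}-r/\ell.$$
So the $(r+1)$-st largest degree in $M$ is bounded. Along a subsequence, there is therefore a set $Q$ of $p\le r$ vertices, called *hubs*, whose degrees in $M$ tend to infinity, while all other degrees in $M$ are $O(1)$.

Each hub has weight $1-o(1)$. Hence no $V_j$ with $j\in Z$ contains a hub, and $\delta(V\setminus Q)\le r-p+o(1)$.

Let $X=\{x\notin Q:\delta(x)\ge1/(k+1)\}$. Then $|X|\le(r-p+o(1))k$ and $S\subseteq X\cup Q$. By (3), of any two adjacent vertices in one part, at least one lies in $X\cup Q$. So (8) gives $t_e\le|e\cap X|+r$. By linearity, any $b$ edges satisfy
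$$\sum t_e\le|X|+\binom b2+rb.\tag{11}$$

Call $e\in M$ *ordinary* if it contains exactly one hub and $t_e\le k^{2/3}$. There are $O(1)$ edges with two or more hubs. There are also $O(1)$ hubless edges in $M$, because each has weight at least $1/2$ and non-hubs have bounded degree in $M$. Applying (11) with $b=\lceil(r+1)k^{1/3}\rceil$ shows that fewer than $b$ edges have $t_e>k^{2/3}$.

Thus $M$ has $O(k^{1/3})$ non-ordinary edges. Let $f_j$ be the number of them in $M_j$. By (11),
$$\sum_{j\in Z}f_j\le|X|+o(k)\le(r-p+o(1))k.\tag{12}$$
The definitions also give the following fact.

**(O)** A given non-hub lies in an ordinary edge of $M_j$ for only $O(k^{2/3})$ indices $j$.

### Step 2. Typical indices and test vertices

Lemma 5 with $\lambda=2$, together with $D_j\le|M_j|$, gives $\sum_{j\in Z'}|M_j|=O(k)$. If a hub $u$ has $d_j(u)>r$, then Lemma 4(i) gives $2|M_j|\ge d(u)\to\infty$. So for almost all $j$, every hub has $d_j(u)\le r$.

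Call $j\in Z$ *good* if every hub has $d_j(u)\le r$ and $f_j\le r-p$. By (12) and Markov's inequality, there are $\Omega(k)$ good indices. For good $j$,
$$D_j\le|M_j|\le pr+r-p\le r^2.$$
In particular, only $O(1)$ vertices have $d_j\ge2$.

The *profile* of a good index $j$ records the number of ordinary edges of $M_j$ through each hub. There are $O(1)$ profiles, and we may assume that each occurs either $o(k)$ or $\Omega(k)$ times.

Two distinct good indices $i,j$ with the same profile are *partners* if the following hold, and also hold with $i$ and $j$ interchanged:

* every ordinary edge of $M_i$ meets $V_j$, in a vertex of deficiency zero;
* $d_i(x)\le1$ for all $x\in V_j$.

Only $o(k^2)$ pairs of good indices violate these two conditions. Indeed, the ordinary edges of $M_i$ miss $O(k^{2/3})$ parts in total. Fact (O) applies to each of the at most $r^2$ vertices of positive deficiency in $V_j$. And only $O(1)$ vertices have $d_i\ge2$. Thus almost every good index has $\Omega(k)$ partners. Call these indices *typical*.

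Let $j$ be typical, let $i$ be a partner of $j$, and let $e$ be an ordinary edge of $M_i$ with hub $u$. We call the vertex $v$ of $e$ in $V_j$ a *test vertex for $u$*. It has $\operatorname{def}(v)=0$ and $d_i(v)=1$. So by (6) and (7),
$$|T_v|=r,\qquad u\notin T_v,\qquad T_v\cap V_i=\{w\}\ \text{ for some }w\text{ with }d_j(w)\le1.\tag{13}$$
The letter $w$ will always denote this vertex.

Different ordinary edges of $M_i$ give different test vertices. By (13), one test vertex arises from at most $r$ partners. So every hub lying in an ordinary edge of $M_j$ has $\Omega(k)$ distinct test vertices in $V_j$.

### Step 3. Reduction to two cases

**Claim 1.** Every typical $j$ satisfies one of the following.

* **(I)** $p=r$, and all edges of $M_j$ are ordinary.
* **(II)** $p=r-1$, and $M_j$ consists of $g$ ordinary edges and one hubless edge.

In both cases, every hub lies in an ordinary edge of $M_j$.

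*Proof.* Let $P$ be the set of hubs lying in ordinary edges of $M_j$. Let $q=|P|$, and let $h$ count the edges of $M_j$ that meet $P$. Then
$$g<|M_j|\le h+f_j\le h+r-p\le h+r-q.\tag{14}$$
Since $g\ge r$, we have $q\ge1$.

Take a test vertex $v$ and put $\sigma=|P\setminus T_v|$, so $1\le\sigma\le q$. An edge counted by $h$ meets $P\cap T_v$, or joins $P\setminus T_v$ to $T_v\setminus(P\cup\{w\})$, or contains $w$. By linearity,
$$\begin{aligned}h&\le(q-\sigma)r+\sigma(r-1-q+\sigma)+1\\&=qr-\sigma(q+1-\sigma)+1\le q(r-1)+1.\end{aligned}\tag{15}$$
If $q\le r-2$, then $r\ge3$, and (14) and (15) give $g<r^2-3r+5$. This is false. If $q=r$, we have (I).

Now let $q=r-1$. It suffices to show $h\le g$. Indeed, (14) then forces $p=r-1$, $h=g$ and $f_j=1$, with the non-ordinary edge avoiding $P=Q$. This is (II).

For $r\le3$, the bound $h\le g$ is (15). Suppose then that $r\ge4$ and $h=(r-1)^2+1$. Equality holds throughout (15) for every test vertex, so one of the following occurs.

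1. $\sigma=1$. The $r-2$ hubs in $P\cap T_v$ have degree $r$ in $M_j$, and no edge of $M_j$ contains two of them.
2. $\sigma=r-1$. There is an edge of $M_j$ through $w$ that meets $P$, and the vertices of $P$ of degree $r$ in $M_j$ are exactly those on this edge.

Since $r-2\ge2$, these descriptions are incompatible. So the same alternative holds for all test vertices.

In the first case, we use test vertices for each hub of $P$. As $|P|\ge3$, all hubs of $P$ have degree $r$ and no two share an edge of $M_j$. Then $h=r(r-1)$, a contradiction.

In the second case, fix a hub $u^*\in P$ of degree $r$ and a partner $i$. The ordinary edges of $M_i$ give at least $|M_i|-1=\gamma+D_i-1$ test vertices. Each has a non-neighbour in $V_i$ on one of the $r$ edges of $M_j$ through $u^*$. By (7), these at most $r$ vertices of $V_i$ have at most $D_i+r$ non-neighbours in $V_j$ altogether. So $\gamma\le r+1\le g$, a contradiction. ∎

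As $p$ is fixed, the same case holds for all typical indices.

**Claim 2.** In case (II), $M$ has exactly one hubless edge $E$. For $\Omega(k)$ typical indices $j$, at most $r-1$ ordinary edges of $M_j$ meet $E$.

*Proof.* Almost all indices with $f_j\le1$ are typical, and typical indices have $f_j=1$. So only $o(k)$ indices have $f_j=0$. By (12), almost all indices have $f_j=1$ and are typical, and $|X|=(1+o(1))k$.

Since $\delta(V\setminus Q)\le1+o(1)$, every non-hub has weight at most
$$1+o(1)-\frac{|X|-1}{k+1}=o(1).$$
In particular $S\subseteq Q$. The union of two hubless edges of $M$ would have weight at least $2-o(1)$. So there is exactly one such edge $E$, and $\delta(V\setminus(Q\cup E))=o(1)$.

By (3), two adjacent non-hubs in one part both have weight at least $1/(2k)$. The $k-1$ non-hubs of an ordinary edge $e$ lie in $\bigcup V_i$, and at most one of them lies in $E$. Counting the parts they miss gives
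$$t_e\le1+2k\,\delta\bigl(e\setminus(Q\cup E)\bigr).$$
At most $k$ ordinary edges through a given hub meet $E$, and they are disjoint outside that hub. So their values $t_e$ sum to at most $k+o(k)$. Hence, on average over $j\in Z$, at most $r-1+o(1)$ ordinary edges of $M_j$ meet $E$. Markov's inequality finishes the proof. ∎

In case (II), call the indices given by Claim 2 *admissible*. In case (I), put $E=\emptyset$ and call all typical indices admissible.

Case (II) cannot occur when $r=2$. To see this, take an admissible $j$ and a partner $i$. For either test vertex $v$ coming from $M_i$, the cover $T_v=\{w,x\}$ has one vertex on each of the two ordinary edges of $M_j$. As $d_j(w)\le1$, we have $x\in E$. At most one of the two edges meets $E$, so $w$ lies on the other one. Thus $w$ is the same for both test vertices. But $\operatorname{def}(w)=0$ and $d_j(w)=1$, which contradicts (7).

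So in case (II) we may assume $r\ge3$.

### Step 4. Counting deficiency

Call the vertices outside $Q\cup E$ *outer*. Let $O_j$ be the set of outer vertices that lie in edges of $M_j$.

**Claim 3.** If $j$ is admissible, then $\operatorname{def}(O_j)=\Omega(k)$, and $M_j$ has no cover of size at most $r-1$ inside $Q\cup E$.

*Proof.* Let $u$ be a hub of maximum degree in $M_j$. We show that for each test vertex $v$ for $u$, the set $T_v$ contains an outer vertex with $d_j\ge2$. There are $\Omega(k)$ such test vertices and only $O(1)$ vertices with $d_j\ge2$, so the first assertion then follows from (7). Put $\sigma=|Q\setminus T_v|$.

*Case (I).* We have $d_j(u)\ge2$, since $|M_j|>g\ge r$. The $\sigma$ non-hubs of $T_v$ cover the edges through $Q\setminus T_v$, of which there are at least $\sigma+1$. So one of them has $d_j\ge2$. Also, any cover inside $Q$ contains all $r$ hubs.

*Case (II).* We have $d_j(u)\ge r-1$. The set $T_v$ has $\sigma+1$ non-hubs, so $d_j(u)\le\sigma+1$.

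We first show that $\sigma=r-1$. This is immediate if $d_j(u)=r$. Otherwise all hubs have degree $r-1$, so $r\ge4$ and $\sigma\ge r-2\ge2$. Then some hub outside $T_v$ shares no edge of $M_j$ with $w$, and its degree $r-1$ is at most $\sigma$.

Thus $T_v$ contains no hub. The $r-1$ vertices of $T_v\setminus\{w\}$ cover at least $g-1$ ordinary edges of $M_j$, and each covers at most $r-1$. So each covers at least
$$g-1-(r-2)(r-1)\ge2.$$
They cannot all lie in $E$, since $g-1>r-1$ and $j$ is admissible. This gives the required outer vertex. It also shows that at most one hub has degree $r$ in $M_j$, since such a hub must lie on the edge through $w$.

Now suppose that $T\subseteq Q\cup E$ is a cover of $M_j$ with $|T|\le r-1$. It meets $E$, so it omits a hub. All edges of $M_j$ through omitted hubs meet $E$. If $T$ omits at least two hubs, admissibility gives
$$g\le(r-3)r+(r-1).$$
If it omits exactly one, then $|T\cap E|=1$ and that hub has degree at most 1, so
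$$g\le(r-2)(r-1)+2.$$
Both inequalities are false for $r\ge3$. ∎

We can now finish the proof. Let $D$ be the total deficiency of the outer vertices. By Claim 3, $D>0$.

Fix an admissible $j$, and count the pairs $(v,x)$ with $v\in V_j$ and $x$ an outer vertex of $T_v$. By (7), there are at least $D-D_j$ such pairs. The vertices $v$ of positive deficiency contribute at most $(r+k)D_j=O(k)$ pairs.

A vertex $v$ of deficiency zero contributes at most $r$ pairs. If it contributes at all, then $T_v$ meets $O_j$, since otherwise $T_v\cap(Q\cup E)$ would be a cover of size at most $r-1$. By (7), at most $\operatorname{def}(O_j)+k|M_j|$ vertices $v$ have $T_v\cap O_j\ne\emptyset$. Using Claim 3, we obtain
$$D\le r\operatorname{def}(O_j)+O(k)=O\bigl(\operatorname{def}(O_j)\bigr),$$
uniformly over admissible $j$.

For admissible $j$, every edge of $M_j$ other than $E$ is ordinary. So by (O), each outer vertex belongs to $O_j$ for only $O(k^{2/3})$ admissible indices. Summing over the $\Omega(k)$ admissible indices gives
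$$\Omega(k)\,D\le\sum_j\operatorname{def}(O_j)\le O(k^{2/3})\,D.$$
This contradiction proves (d) and completes the proof of Theorem 1. ∎

## References

[1] B. Barber, D. Kühn, A. Lo, D. Osthus and A. Taylor, *Clique decompositions of multipartite graphs and completion of Latin squares*, J. Combin. Theory Ser. A 151 (2017); arXiv:1603.01043.

[2] B. Ergemlidze, E. Győri and A. Methuku, *The exact linear Turán number of the sail*, Electron. J. Combin. 28(4) (2021), #P4.39; arXiv:2005.07918.

[3] Z. Füredi and A. Gyárfás, *The linear Turán number of the $k$-fan*, arXiv:1710.03042. Published as *An extension of Mantel's theorem to $k$-graphs*, Amer. Math. Monthly 127 (2020).
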